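\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kb}{k_\mathrm{B}}
\newcommand{\Henv}{\mathcal{H}_\mathrm{env}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Transverse magnetization and an exact Landau-Zener law at finite temperature in molecular magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We determine how much of the transverse magnetization of a molecular magnet survives a wide sweep of the field through an avoided crossing, in the presence of a quantum heat bath. For the doublets of a Heisenberg triangle with Dzyaloshinsky-Moriya gap $\Delta$, coupled to phonons through its exchanges, we prove that the surviving fraction is $\exp(-\pi\Delta^2/2v)$ at every temperature, coupling strength and sweep rate $v$. This follows from a general law for the coherence between the two extreme Zeeman bands of a magnet, whose exponent extends to finite temperature the one known exactly at zero temperature. No Born or Markov approximation is made. The law is evaluated for the models used to describe $\{V_{15}\}$ and $\{Cu_3\}$.
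\PACS{{75.50.Xx}{Molecular magnets} \and {75.45.+j}{Macroscopic quantum phenomena in magnetic systems} \and {03.65.Yz}{Decoherence; open systems}}}
\maketitle

\section{Introduction}
A molecular magnet is small enough for its magnetization to reverse by tunneling, yet it is never isolated from the crystal that holds it. The usual way to measure a tunnel splitting is to sweep the field through the crossing and compare the change of magnetization with the Landau-Zener formula. At finite temperature the environment contributes to that change, by an amount that depends on couplings and spectra that are seldom known. One would like an observable that can be calculated exactly with the environment included.

Clusel and Ziman \cite{CZ} proposed to look at the magnetization {\it transverse} to the field. Integrating a Bloch-Redfield equation for a triangle of spins, they found transient oscillations near the avoided crossing, still visible at temperatures far above the gap. They suggested that these could reveal both the level repulsion and the bath. Their evidence was numerical, was limited to weak and Markovian coupling, and did not give the signal as a function of the gap.

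This paper gives an exact relation of this kind, for a transverse magnetization that is {\it prepared before} the crossing. Consider the doublets of a triangle with gap $\Delta$, whose exchanges are modulated by phonons. The field, perpendicular to the Dzyaloshinsky-Moriya (DM) vector, is swept from $-h_0$ to $h_0$ at rate $v$. We shall prove that, with $\hbar=1$,
\begin{equation}\label{headline}
\frac{\text{transmitted transverse moment}}{\text{initial transverse moment}}
=e^{-\pi\Delta^2/2v}+O(h_0^{-1/2}).
\end{equation}
The limit contains the bare gap, whatever the temperature, the strength and spectrum of the phonon coupling, or the inequality of the three exchanges. We obtain (\ref{headline}) from a law valid for any number of levels. The same law gives closed formulas for baths that flip the spins.

\section{Molecular magnets and the dissipative Landau-Zener regime}
Two isolated levels, whose diabatic separation is $vt$ and whose minimum splitting is $\Delta$, cross without a spin flip with probability $\exp(-\pi\Delta^2/2v)$ \cite{LZ}. With a bath, each level becomes a band of parallel levels. Earlier results on this problem are of two kinds.

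(i) Exact results for a general quantum bath rest on the Brundobler-Elser formula \cite{BE,Shytov} and on the no-go rule \cite{Sinitsyn,VO}. The first gives the probability of remaining in a given level of extreme slope. The second forbids transitions within such a band in one direction of energy. Wubs {\it et al.} \cite{Wubs} and Saito {\it et al.} \cite{Saito} obtained the exact spin-flip probability at $T=0$, where the other direction is closed as well. At $T>0$ that direction is open, and the two rules leave its probabilities undetermined.

(ii) At finite temperature there are results for limiting sweep rates and temperatures \cite{AoRammer}, for slow sweeps with Lindblad dephasing \cite{Avron}, and for noise with a short correlation time, classical \cite{PS} or quantum \cite{PSun}. The work \cite{PS} includes the decay of the transverse components in that limit. Numerical studies find a spin-flip probability that varies with temperature and coupling, often non-monotonically \cite{Nalbach,Ashhab}. Whitney, Clusel and Ziman \cite{WCZ} studied the oscillations created at a two-level crossing in the golden-rule approximation, and found their amplitude exponentially sensitive to the bath.

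The no-go rule suggests why a prepared coherence should be simpler than all these quantities. A coherence is an interference between a history that starts and ends with spin up and one that starts and ends with spin down. The rule acts in opposite directions on the two: in one the bath can only lose energy, in the other it can only gain it. Only the elastic parts should then interfere, and these are the parts given by the Brundobler-Elser formula. This argument is no more than a guide, since an infinite bath at $T>0$ has no discrete levels to which it could be applied. The proof below uses neither rule. To our knowledge no formula of this type has been published for a quantum bath of arbitrary temperature, coupling and correlation time.

\section{Model for the triangular magnets and for the signal}
We take the field along $z$, in energy units, and write $\vec S=\sum_i\vec S_i$ and $M=S^z$. The model for \{V$_{15}$\} \cite{V15} and \{Cu$_3$\} \cite{Choi} consists of three spins $\frac12$:
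\begin{equation}\label{triangle}
\mathcal H_0=\sum_{i=1}^3\Big(J_i\,\vec S_i\cdot\vec S_{i+1}+\vec D_i\cdot(\vec S_i\times\vec S_{i+1})\Big)+h(t)M .
\end{equation}
The eight states form a quartet and two doublets. The doublets are labelled by the chirality $\tau=\frac4{\sqrt3}\vec S_1\cdot(\vec S_2\times\vec S_3)=\pm1$. Since $\vec S\cdot(\vec S_i\times\vec S_{i+1})=\vec S_1\cdot(\vec S_2\times\vec S_3)$, the projection theorem gives $\vec S_i\times\vec S_{i+1}=\tau\vec S/\sqrt3$ within the doublets.

Suppose, as in the calculations of \cite{CZ}, that all $\vec D_i$ are equal to one vector $\vec D$. The DM term is then odd under every transposition of sites. It annihilates the quartet, because three spins $\frac12$ have no totally antisymmetric state. For $\vec D=D\vec e_x$ it therefore takes exactly the familiar form \cite{Trif}
\begin{equation}\label{DM}
\mathcal H_\mathrm{DM}=\Delta\,\tau S^x,\qquad \Delta=\sqrt3\,D ,
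\end{equation}
with $\tau=0$ on the quartet.

This shows why the transverse moment has to be prepared. Let $P_{12}$ exchange sites 1 and 2. For equal $J_i$, the operator $P_{12}e^{i\pi M}$ commutes with $\mathcal H_0$ and reverses $S^x$ and $S^y$. If it extends to a symmetry of the bath and of the coupling, a magnet starting in equilibrium has $\langle S^x\rangle=\langle S^y\rangle=0$ at all times: the two chiralities precess in opposite senses. The chiral term added in \cite{CZ} vanishes for this field direction, so the transverse signal found there requires the asymmetry of the coupling chosen. The transmitted signal is even in $\Delta$ and suffers no such cancellation.

It is no harder to treat an arbitrary magnet with finitely many levels,
\begin{equation}\label{H}
\mathcal H(t)=h(t)M+A+\sum_aX_aB_a+\Henv .
\end{equation}
Here $A$ and the $X_a$ are finitely many Hermitian matrices, and the $B_a$ are bath fields. The sweep is $h(t)=-h_0+vt$ for $0\le t\le t_f=2h_0/v$, with propagator $U$. Let $m_+$ and $m_-$ be the largest and smallest eigenvalues of $M$, let $\Pi_\pm$ project on the corresponding bands, and put $q=m_+-m_-$.

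We prepare a state $\rho$ and finally measure an operator $O=\Pi_-O\Pi_+$ with $\|O\|\le1$. The {\it transmitted coherence} is
\begin{equation}\label{G}
G=e^{iq\int h\,\dd t}\;\mathrm{Tr}\big[O\,U\rho_{+-}U^\dagger\big],\qquad \rho_{+-}=\Pi_+\rho\,\Pi_- .
\end{equation}
It is isolated by ordinary phase cycling. Rotating the prepared state by an angle $\varphi$ about the field multiplies $\rho_{+-}$, and no other block of $\rho$, by $e^{-iq\varphi}$. When the magnet consists of doublets and $O=S^-$, $G$ is the part of the final transverse magnetization that turns with the initial one.

We compare $G$ with the free induction signal in the absence of transitions between bands,
\begin{equation}\label{G0}
G_0=\mathrm{Tr}\big[O\,e^{-i\mathcal H_+t_f}\rho_{+-}\,e^{i\mathcal H_-t_f}\big],
\end{equation}
where $\mathcal H_\pm=\Pi_\pm(\mathcal H-hM)\Pi_\pm$.

\section{Environment: hypotheses and a uniform bound}
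The bath is a continuum of oscillators at inverse temperature $\beta=1/\kb T$. The fields are $B_a=\sum_kg_{ak}(b_k+b_k^\dagger)$ with real $g_{ak}$, and their spectral densities $I_{ab}(\omega)=\sum_kg_{ak}g_{bk}\delta(\omega-\omega_k)$ are ordinary functions. We write $B_a(t)$ for the freely evolved fields and make two hypotheses. First,
\begin{equation}
\int_0^\infty\dd\omega\,(1+\omega^4)\,I_{aa}(\omega)\coth\frac{\beta\omega}2<\infty .
\end{equation}
Second, the scalar functions
\begin{equation}
[B_a(t),B_b(0)]=-2i\int_0^\infty\dd\omega\,I_{ab}(\omega)\sin\omega t
\end{equation}
and their first two derivatives are integrable in $t$. Both hold for
\begin{equation}\label{power}
I(\omega)=g^2\omega^\alpha e^{-\omega/\omega_c}
\end{equation}
with any $\alpha>0$, $g$ and $\omega_c$. The exponent used in \cite{CZ} is $\alpha=2$.

As usual we represent the thermal bath by the vacuum of a doubled Fock space \cite{AW}, with number operator $N$. Doubling the magnet too, we represent $\rho$ by a unit vector $\psi$, and traces are expectation values in $\psi$. We require $\psi$ to be {\it regular}, meaning that $\|e^{cN}\psi\|<\infty$ for every $c$.

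A state of the magnet times a thermal or displaced thermal bath is regular. So is the equilibrium state of the coupled system. Indeed, the $n$th term in the imaginary-time expansion of its vector \cite{DJP} contains at most $n$ quanta, and by Wick's theorem its squared norm is at most $\mathrm{const}^n(2n-1)!!/(n!)^2$. Similarly, a product of $n$ fields acting on a regular vector has weighted norms at most $\mathrm{const}^n\sqrt{n!}$. Real-time Dyson series in the interaction picture of $\Henv$ therefore converge and preserve regularity. This justifies the differentiations below.

The sweep drives the bath out of equilibrium, and we need to know that the fields stay bounded however long it lasts. Let $\cU(t,s)$, $t\ge s$, be the propagator of $L(t)+\sum_aX_aB_a(t)$, where $L(t)$ is any continuous matrix with $(L-L^\dagger)/2i\le0$. It is a contraction. If $\Phi$ is one of $B_a,\dot B_a,\ddot B_a$, taken at any time, Duhamel's formula gives
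\begin{equation}
[\Phi,\cU(t,s)]=-i\sum_a\int_s^t\dd r\,[\Phi,B_a(r)]\;\cU(t,r)X_a\,\cU(r,s).
\end{equation}
By the second hypothesis the norm of this operator is at most a constant $k$, independent of the times and of $L$. Applying the same formula under the integral, on disjoint time intervals, bounds an $n$-fold commutator by $k^n$.

Now take a product $\mathcal P$ of a fixed number of such propagators, their adjoints, fixed matrices and at most four fields. Move all fields to the right. Each commutator produced is bounded, and the fields that reach $\psi$ are controlled by $(N+1)^2$ uniformly in time. Hence
\begin{equation}\label{apriori}
\|\mathcal P\psi\|\le C .
\end{equation}
Here and below, $C$ may depend on the fixed parameters, including $v$ and $T$, and on a bound for $\|(N+1)^2\psi\|$. It does not depend on the times, on $L$ or on $h_0$.

\section{Complex-field approach to the transmitted coherence}
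We add a static offset $\xi$ to the field, $h\to h+\xi$, and continue $\xi$ into the upper half plane. There the evolution is damped and can be controlled. This is a counterpart of the complex-time argument of \cite{Shytov,Sinitsyn}, but it keeps the time of the bath real. It is also related to the observation of Akulin and Schleich \cite{Akulin} that a decay of the final level does not alter the Landau-Zener survival probability.

We work in the interaction picture of $\Henv$ and put $\cA(t)=A+\sum_aX_aB_a(t)$. For either band, dropping the index $\pm$, let $Q=|M-m|$, and let $Q^{-1}$ be zero on the band itself. Define
\begin{equation}\label{EW}
E=\Pi\cA\Pi,\qquad W=\Pi\cA\,Q^{-1}\!\cA\Pi\ \ge0 .
\end{equation}
Let $u(t)$ be the unitary propagator of $E(t)$ on the band, and $\tilde W=u^\dagger Wu$. For a number $w\ge0$ and a duration $\ell>0$, put
\begin{equation}\label{eps}
\epsilon(\ell)=\sup_{t\ge0}\Big\|\frac1\ell\int_t^{t+\ell}\dd s\,\big(\tilde W(s)-w\big)\Pi\psi\Big\| .
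\end{equation}
We say that $W$ {\it averages to} $w$ if $\epsilon(\ell)\to0$ as $\ell\to\infty$. This will be verified in each application. The transmission factor will be
\begin{equation}\label{F}
\cF=\exp\Big[-\frac{\pi}{v}\,(w_++w_-)\Big].
\end{equation}

The first result concerns the mean $\bar G$ of $G(\xi)$ over a centred Gaussian distribution of offsets, such as can be applied from one shot to the next.

\medskip\noindent{\bf Result 1.} {\it For every regular state, every Gaussian width $\sigma$ with $1\le\sigma\le h_0$, and every $\ell>0$,}
\begin{equation}\label{R1}
|\bar G-\cF G_0|\le C\Big[\frac{1+\ell}\sigma+\frac\sigma{h_0}+(\epsilon_++\epsilon_-)\ln\frac{3h_0}\sigma\Big],
\end{equation}
{\it with $C$ independent of $\sigma$, $\ell$, $h_0$ and $O$.}\medskip

No averaging is needed when the preparation and the detector address the same {\it sharp line}. By this we mean that for some frequency $\nu$ and all $t$,
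\begin{equation}\label{sharp}
\begin{aligned}
e^{i\mathcal H_-t}\,O\,e^{-i\mathcal H_+t}&=e^{-i\nu t}O,\\
e^{-i\mathcal H_+t}\rho_{+-}\,e^{i\mathcal H_-t}&=e^{-i\nu t}\rho_{+-}.
\end{aligned}
\end{equation}
In that case $|G_0|$ does not depend on $h_0$.

\medskip\noindent{\bf Result 2.} {\it For a regular state and a sharp line, if $W_\pm$ average to $w_\pm$, then $G-\cF G_0\to0$ as $h_0\to\infty$. If $W_\pm=w_\pm\Pi_\pm$, the difference is $O(h_0^{-1/2})$.}\medskip

\noindent{\it Continuation in the offset.} For $\mathrm{Im}\,z\ge0$ put $\zeta_+=h+z$ and $\zeta_-=-(h+\bar z)$. For each band solve
\begin{equation}\label{Psi}
i\dot\Psi=(-\zeta Q+\cA)\Psi,\qquad\Psi(0)=\Pi\psi .
\end{equation}
For real $z$ this is the Schr\"odinger equation with the Zeeman phase of the band removed. Thus
\begin{equation}
G(z)=\langle\Psi_-(t_f)|O(t_f)|\Psi_+(t_f)\rangle ,
\end{equation}
where $O(t_f)$ is $O$ in the interaction picture. This function is entire, because $\Psi_+$ is analytic and $\Psi_-$ antianalytic in $z$. Both bands have $Q\ge0$ and $\mathrm{Im}\,\zeta\ge0$. Consequently (\ref{apriori}) applies to both, and $|G|\le1$ in the upper half plane. It is here that the two bands must be the extreme ones.

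If $p$ is the Gaussian density, we may therefore shift the contour:
\begin{equation}\label{shift}
\bar G-\cF G_0=\int\dd x\;p(x+i\sigma)\big[G(x+i\sigma)-\cF G_0\big].
\end{equation}
On the new contour $|p(x+i\sigma)|=\sqrt e\,p(x)$, and $|\zeta|\ge\sigma$ throughout the sweep.

\medskip\noindent{\it Elimination of the other bands.} We make two steps of a Schrieffer-Wolff transformation:
\begin{equation}
\begin{gathered}
Z=\Pi\cA\,Q^{-1},\qquad Y=(Z\cA-EZ+i\dot Z)\,Q^{-1},\\
\eta=(\Pi+Z/\zeta+Y/\zeta^2)\,\Psi .
\end{gathered}
\end{equation}
These definitions give $ZQ=\Pi\cA-E$ and $YQ=Z\cA-W-EZ+i\dot Z$. Differentiating $\eta$ with (\ref{Psi}), we find the identity
\begin{equation}\label{eta}
i\dot\eta=(E+W/\zeta)\,\eta+r,
\end{equation}
where
\begin{align}
r={}&\zeta^{-2}\big(Y\cA+i\dot Y-EY-WZ-i\dot\zeta Z\big)\Psi\nonumber\\
&-\zeta^{-3}(W+2i\dot\zeta)\,Y\Psi .
\end{align}
All these operators are polynomials of degree at most four in $B_a,\dot B_a,\ddot B_a$, and $|\dot\zeta|\le v$. Wherever $|\zeta|\ge1$, including for real $z$, (\ref{apriori}) gives
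\begin{equation}\label{bounds}
\|r\|\le\frac C{|\zeta|^2},\quad\|\eta-\Pi\Psi\|\le\frac C{|\zeta|},\quad\|W\eta\|\le C .
\end{equation}

\noindent{\it Replacement of $W$ by its mean.} Take $z=x+i\sigma$. As in the classical method of averaging, we construct an approximate solution with a corrector $y$. Put $d(t)=(\tilde W(t)-w)\Pi\psi$ and
\begin{equation}
\begin{gathered}
y(t)=\frac1\ell\int_0^\ell\dd s\,(\ell-s)\,d(t+s),\\
f(t)=\exp\Big(-iw\int_0^t\frac{\dd s}{\zeta}\Big),\qquad \chi=f\,\big(\Pi\psi+iy/\zeta\big).
\end{gathered}
\end{equation}
Then $\dot y=-d+\bar d$, where $\bar d$ is the mean of $d$ over $[t,t+\ell]$. It follows that
\begin{equation}\label{chi}
i\dot\chi-\frac{\tilde W}\zeta\chi=f\Big[-\frac{\bar d}\zeta+\frac{i(w-\tilde W)+\dot\zeta}{\zeta^2}\,y\Big].
\end{equation}
We have $|f|\le1$, and (\ref{apriori}) gives $\|y\|+\|\tilde Wy\|\le C\ell$. The right side of (\ref{chi}) thus has norm at most $\epsilon/|\zeta|+C\ell/|\zeta|^2$.

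The vectors $u^\dagger\eta$ and $\chi$ obey the same linear equation with different sources. Since $\tilde W\ge0$ and $\mathrm{Im}(1/\zeta)<0$, its homogeneous part cannot increase the norm of their difference. That norm is therefore at most its initial value plus the time integrals of the norms of the sources. For every $x$,
\begin{equation}
\int_0^{t_f}\frac{\dd t}{|\zeta|^2}\le\frac\pi{v\sigma},\qquad\int_0^{t_f}\frac{\dd t}{|\zeta|}\le\frac2v\ln\frac{3h_0}\sigma .
\end{equation}
Using (\ref{bounds}) and $\|y\|\le C\ell$ at both ends, we obtain
\begin{equation}\label{amp}
\|\Pi\Psi-fu\,\Pi\psi\|_{t=t_f}\le C\Big[\frac{1+\ell}\sigma+\epsilon\ln\frac{3h_0}\sigma\Big].
\end{equation}

Up to these errors $G(z)$ equals $\bar f_-f_+G_0$, which is $e^{-i(w_++w_-)\lambda}G_0$ with
\begin{equation}
\lambda=\int_0^{t_f}\frac{\dd t}{h+z}=-\frac{i\pi}v+\frac1v\ln\frac{h_0+z}{h_0-z}.
\end{equation}
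The exponential differs from $\cF$ by at most $C|z|/h_0$. For $|z|\le h_0/2$ this follows by expanding the logarithm, and otherwise from the fact that both have modulus at most one. Insertion in (\ref{shift}) proves Result 1.

\medskip\noindent{\it Removal of the average.} Let $\xi$ be real, with $|\xi|\le h_0/4$ and $h_0\ge2$. The sweeps with offsets $\xi$ and $0$ both traverse the window of fields $[-h_1,h_1]$, where $h_1=h_0-|\xi|$. In the Schr\"odinger picture they have the same propagator across it. Each spends a total time $2|\xi|/v$ outside it, at fields $|\zeta|\ge3h_0/4$.

On these outer pieces, (\ref{eta}) and (\ref{bounds}) show that $\Pi\Psi$ follows the free evolution of its band up to an error $C(1+|\xi|)/h_0$. After the window this is all we need, since $O$ sees only $\Pi\Psi$.

Before the window we must also bound $(1-\Pi)\Psi$. For real $\zeta$ the operator $E+W/\zeta$ is symmetric, so $\|\eta\|$ changes by at most $\int\|r\|\,\dd t\le C/h_1$. Since $\|\Psi\|$ is constant, on entry to the window we have
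\begin{equation}\label{leak}
\|(1-\Pi)\Psi\|^2=\|\Psi\|^2-\|\Pi\Psi\|^2\le C/h_1 .
\end{equation}

We may thus replace the outer pieces by evolution under $\mathcal H_\pm$. By (\ref{sharp}) they then contribute only the factor $e^{-2i\nu|\xi|/v}$, which is the same for the two sweeps. Therefore
\begin{equation}\label{flat}
|G(\xi)-G(0)|\le C\big(h_0^{-1/2}+|\xi|/h_0\big).
\end{equation}
This also holds for $|\xi|>h_0/4$, because $|G|\le1$. Averaging over $\xi$ shows that (\ref{R1}) holds with $G$ in place of $\bar G$, if $Ch_0^{-1/2}$ is added on the right.

When $W_\pm=w_\pm\Pi_\pm$ we have $\epsilon_\pm=0$, and we choose $\sigma=\sqrt{h_0}$ and $\ell=1$. Otherwise we put $\sigma=\delta h_0$ and let $h_0\to\infty$, then $\ell\to\infty$, then $\delta\to0$. This proves Result 2.

\section{Exact transmission factors}
\noindent{\it The triangle with exchange phonons.} Take (\ref{triangle}) with $\vec D_i=D\vec e_x$, and replace each $J_i$ by $J_i+B_i$. The three $J_i$ and the spectral densities are arbitrary. The total spin is conserved, so doublets and quartet may be treated separately. In the quartet the spin is decoupled from the bath and precesses freely. In the doublets
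\begin{equation}\label{doublet}
\mathcal H=K+h(t)S^z+\Delta\,\tau S^x ,
\end{equation}
where $K$ acts only on the chirality and the phonons. It is a dynamical Jahn-Teller Hamiltonian and does not commute with $\tau$. We need not solve it, because $\tau^2=1$ gives
\begin{equation}
\mathcal H_\pm=K\,\Pi_\pm,\qquad W_\pm=\tfrac14\Delta^2\,\Pi_\pm .
\end{equation}

Start the doublets in $\rho_0\propto e^{-\beta(K-h_0S^z)}$ and apply an ideal $\pi/2$ pulse, turning the moment from $z$ to $x$. The resulting state is regular, uniformly in $h_0$. It has $\rho_{+-}\propto S^+e^{-\beta K}$, so (\ref{sharp}) holds with $O=S^-$ and $\nu=0$. Result 2 applies, with $G_0=\frac12\tanh(\beta h_0/2)$.

The true equilibrium state $\rho_\mathrm{eq}$ includes the DM term, but this does not change the result. That term has zero mean in $\rho_0$, so the relative entropy $S(\rho_0\|\rho_\mathrm{eq})$ is the logarithm of the ratio of the partition functions. The Pinsker and Golden-Thompson inequalities \cite{OP} then give, for a bath of any size,
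\begin{equation}
\tfrac12\|\rho_\mathrm{eq}-\rho_0\|_1^2\le\ln\frac{\cosh\frac\beta2\sqrt{h_0^2+\Delta^2}}{\cosh\frac\beta2h_0}\le\frac{\beta\Delta^2}{4h_0}.
\end{equation}

For the complete eight-level magnet, initially in equilibrium with its bath, the phase-cycled transverse moment after the sweep is therefore
\begin{equation}\label{main}
m_\perp=m_{3/2}+\frac{p_{1/2}}2\tanh\frac{\beta h_0}2\,\Big[e^{-3\pi D^2/2v}+O(h_0^{-1/2})\Big].
\end{equation}
Here $p_{1/2}$ is the initial weight of the doublets and $m_{3/2}$ is the initial moment carried by the quartet. This is (\ref{headline}). The error is uniform in the mean exchange $J$, which adds only a constant to $K$. One may thus take $J\gg h_0,\kb T$, where the quartet is empty.

The longitudinal magnetization of the same model has no such simplicity. Take equal $J_i$ and let only the bond between sites 1 and 2 be modulated, by $B\,\vec S_1\cdot\vec S_2=B(P_{12}/2-1/4)$. Then $s=2P_{12}S^z=\pm1$ is conserved in the doublets, and up to a constant
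\begin{equation}
\mathcal H=(h+sB)S^z+\Delta\,\tau S^x-B/4+\Henv .
\end{equation}
For each $s$ this is the standard dissipative Landau-Zener model with displaced oscillators. Its flip probability depends on temperature and coupling \cite{Nalbach,Ashhab}. The bath thus alters the hysteresis loop while leaving the exponential in (\ref{main}) unchanged.

The same factor holds for half a period of the drive $h=-h_0\cos\Omega t$ used in \cite{CZ}, with $v=h_0\Omega$ fixed. Take a window of duration $2h_1/v$ centred on the crossing. Outside it $\int\dd t/h^2\le C/h_1$, and the scalar $W/\zeta$ in (\ref{eta}) produces phases that cancel between entry and exit. By (\ref{bounds}) and (\ref{leak}) the outer pieces are free up to an error $Ch_1^{-1/2}$. Inside the window the propagator differs from that of the linear sweep by at most $Ch_1^4/h_0^2$, by Duhamel's formula. Choosing $h_1=h_0^{4/9}$ gives (\ref{main}) with error $O(h_0^{-2/9})$.

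\medskip\noindent{\it Baths that flip the spins.} Suppose next that each extreme band contains one state $|\pm\rangle$ of the magnet, and that the coupling is $XB$. Define
\begin{equation}
\Lambda=\int_0^\infty\!\dd\omega\,\frac{I(\omega)}\omega,\quad\langle B^2\rangle_T=\int_0^\infty\!\dd\omega\,I(\omega)\coth\frac{\beta\omega}2 .
\end{equation}
The band evolution only displaces the oscillators: $u_\pm^\dagger B(t)u_\pm=B(t)+b_\pm(t)$, where
\begin{equation}
b_\pm(t)=-2X_{\pm\pm}\int_0^\infty\dd\omega\,I(\omega)\frac{1-\cos\omega t}\omega .
\end{equation}
By the Riemann-Lebesgue lemma $b_\pm\to-2\Lambda X_{\pm\pm}$. The terms of $\tilde W$ containing $b(t)-b(\infty)$ therefore drop out of (\ref{eps}) as $\ell\to\infty$.

What remains is a constant, a multiple of $B(t)$ and a multiple of $B(t)^2-\langle B^2\rangle_T$. The last two are normal ordered in the doubled Fock space. Their norms on $\psi$ are bounded by $C$ times the $L^2$ norms of their kernels. The time average multiplies a kernel of total frequency $\omega$ by a factor of modulus $|\sin(\omega\ell/2)/(\omega\ell/2)|$, independent of $t$. As the spectrum is continuous, these norms tend to zero by dominated convergence.

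Hence, in every regular state, $W_\pm$ averages to
\begin{equation}\label{w}
w_\pm=\sum_{n\ne\pm}\frac{|A_{n\pm}-2\Lambda X_{\pm\pm}X_{n\pm}|^2+|X_{n\pm}|^2\langle B^2\rangle_T}{|m_\pm-m_n|},
\end{equation}
where $n$ runs over an eigenbasis of $M$.

For an equilateral triangle with the DM term (\ref{DM}) and $X=2(S^z\cos\theta+S^x\sin\theta)$, each chirality is a spin $\frac12$ in a harmonic bath. Equation (\ref{w}) gives $w_\pm=(\tau\Delta/2\mp\Lambda\sin2\theta)^2+\langle B^2\rangle_T\sin^2\theta$. For both chiralities,
\begin{equation}\label{spinboson}
\cF=\exp\Big[-\frac\pi{2v}\big(\Delta^2+4\Lambda^2\sin^22\theta+4\langle B^2\rangle_T\sin^2\theta\big)\Big].
\end{equation}
As a check, $e^{-2\pi w_+/v}$ reduces at $T=0$ to the exact probability of \cite{Wubs,Saito}. The shift of the gap by $\Lambda$ appears there and in \cite{PSun}. Equation (\ref{spinboson}) shows which observable these exponents govern at $T>0$.

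If $X_{++}=X_{--}$, the line obtained with $O=|-\rangle\langle+|$ and a bath in equilibrium under $\mathcal H_\pm$ is sharp. Otherwise there is a sharp zero-phonon line whenever $\int\dd\omega\,\omega^{-2}I\coth(\beta\omega/2)$ is finite, that is for $\alpha>2$ in (\ref{power}). Indeed we then have $\mathcal H_\pm=V_\pm\Henv V_\pm^\dagger+\mathrm{const}$ with unitary displacements $V_\pm$, and (\ref{sharp}) holds for
\begin{equation}
O=|-\rangle\langle+|\,V_-V_+^\dagger,\quad\rho_{+-}\propto|+\rangle\langle-|\,V_+e^{-\beta\Henv}V_-^\dagger .
\end{equation}
In both cases $G/G_0\to\cF$ at any coupling.

The exponent $\alpha=2$ of \cite{CZ} is marginal. For a product initial state and $O=|-\rangle\langle+|$, with $c=X_{++}-X_{--}$, the Gaussian average gives
\begin{equation}
|G_0|\propto\exp\Big[-c^2\!\int_0^\infty\!\dd\omega\,I\coth\frac{\beta\omega}2\,\frac{1-\cos\omega t_f}{\omega^2}\Big],
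\end{equation}
which decays as $t_f^{-\kappa}$ with $\kappa=2g^2c^2\kb T$. The thermal spectrum of $B$ and its convolution with itself are bounded, and $b(t)-b(\infty)=O(t^{-2})$. The argument leading to (\ref{w}) then gives $\epsilon(\ell)=O(\ell^{-1/2})$. With $\sigma=h_0^{3/4}$ and $\ell=h_0^{1/2}$, the error in (\ref{R1}) is $O(h_0^{-1/4}\ln h_0)$. Thus $\bar G/G_0\to\cF$ whenever $\kappa<\frac14$.

\medskip\noindent{\it All eight levels, with arbitrary DM vectors.} Formula (\ref{w}) also covers the unrestricted Hamiltonian (\ref{triangle}) with the site-dependent coupling $X=\sum_i(a_iS_i^x+b_iS_i^y+c_iS_i^z)$ of \cite{CZ}. The sweep now passes through every crossing, and $G$ is the triple-quantum coherence between $m=\pm\frac32$.

Let $|i\rangle$ be the state $|+\rangle$ with spin $i$ reversed, and put $D_i^+=D_i^x+iD_i^y$ and $c=\sum_ic_i$. Direct calculation gives
\begin{equation}
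\vec D_i\cdot(\vec S_i\times\vec S_{i+1})\,|+\rangle=\tfrac i4D_i^+\big(|i\rangle-|i+1\rangle\big),
\end{equation}
together with $X_{i+}=(a_i+ib_i)/2$ and $X_{++}=c/2$. Under time reversal $A$ is even and $X$ is odd, so (\ref{w}) gives $w_-=w_+$. Therefore
\begin{align}\label{eight}
-\ln\cF={}&\frac\pi{8v}\sum_i\big|i(D_i^+-D_{i-1}^+)-2\Lambda c\,(a_i+ib_i)\big|^2\nonumber\\
&+\frac\pi{2v}\langle B^2\rangle_T\sum_i(a_i^2+b_i^2).
\end{align}
For a field along the threefold axis and in-plane DM components of length $D_\parallel$, the DM term alone contributes $9\pi D_\parallel^2/8v$. These are the components that open the crossings between spin $\frac32$ and spin $\frac12$, which were left out of the calculations of \cite{CZ}.

\medskip\noindent{\it Nuclear spins.} A finite spin bath can be counted as part of the magnet. Add $\sum_k\gamma_k\,\vec S\cdot\vec I_k$ to the doublets of the equilateral triangle, for nuclear spins $\frac12$ with distinct non-zero $\gamma_k$ and negligible nuclear Zeeman energy. Each nuclear configuration $\{I_k^z\}$ gives a sharp line.

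The tunneling element is $\tau\Delta/2+\frac12\sum_k\gamma_kI_k^-$. The off-diagonal terms of $\tilde W_\pm$ oscillate at the non-zero frequencies $\gamma_k/2$ and $(\gamma_k-\gamma_l)/2$, and average to zero. The diagonal terms give $w_\pm=\frac14\Delta^2+\frac14\sum_k\gamma_k^2(\frac12\mp I_k^z)$. Every hyperfine line is thus transmitted with the same factor,
\begin{equation}\label{nuclear}
\cF=\exp\Big[-\frac\pi{2v}\Big(\Delta^2+\frac12\sum_k\gamma_k^2\Big)\Big],
\end{equation}
whatever the nuclear polarization.

\section{Conclusions}
We have shown that a coherence carried through a wide field sweep obeys an exact Landau-Zener law at finite temperature. For a triangle whose exchanges are coupled to phonons, the transverse magnetization (\ref{main}) determines the bare DM gap with no knowledge of the bath. When the bath also flips spins, $-v\ln\cF$ remains independent of the sweep rate, and its variation with temperature measures that of $\langle B^2\rangle_T$. Oscillators give a contribution that grows with $T$, equations (\ref{spinboson}) and (\ref{eight}), while the nuclear contribution in (\ref{nuclear}) is constant. For $\Delta/\kb=10^{-2}$~K, the exponent in (\ref{headline}) equals one at about $1.5\times10^7$~T\,s$^{-1}$, the order of the sweep rates considered in \cite{CZ}.

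The results have definite limits. They are asymptotic in the width of the sweep, with constants that we have not evaluated. The bound (\ref{R1}) is an absolute one, so it does not determine the ratio $\bar G/G_0$ when the free signal decays exponentially, as it does for longitudinal Ohmic noise. With unequal DM vectors or site-dependent spin couplings, the exact eight-level formula concerns the triple-quantum coherence and not the magnetization itself. Finally, we have no closed form for the hysteresis loop or for the oscillations created at the crossing, both of which depend on details of the bath. For a quantitative measurement of level repulsion, it is better to tip the magnetization first and record how much of it comes through.

\end{document}
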